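\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{{\mathbb T}}
\newcommand{\tc}{{\mathfrak S}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Inverse images of Ditkin sets.\\
Quotient groups, matrix coefficients and operator Ditkin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the inverse projection theorem and the operator transference
theorem, both valid for sets of spectral synthesis, fail for Ditkin sets.
There is a Ditkin set in $\T^2$ whose inverse image in $\T^2\times SU(2)$ is
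not a Ditkin set, and a Ditkin set $E\subset\T^3$ for which
$\{(x,y):x-y\in E\}$ is not operator Ditkin. We also characterize the closed
subsets of a compact metrizable abelian group all of whose inverse images in
compact metrizable groups are Ditkin sets.
\end{abstract}

\section{Introduction}

Let $G$ be a compact group and $A(G)$ its Fourier algebra. A closed set
$E\subseteq G$ determines two ideals: $I(E)$, the functions vanishing on $E$,
and $j(E)$, the functions vanishing on a neighbourhood of $E$. It is a set of
{\it spectral synthesis} if $j(E)$ is dense in $I(E)$, and a {\it Ditkin set}
if every $u\in I(E)$ belongs to the closure of $j(E)u$.

Spectral synthesis obeys three transfer principles. By the injection theorem it
passes from a closed subgroup to the whole group. By the inverse projection
theorem it passes from $E\subseteq G$ to $q^{-1}(E)$, where $q:G'\to G$ is a
quotient map (Reiter for abelian groups, see \cite{RS}, and Lohou\'e \cite{L}).
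Finally, it is equivalent to operator synthesis for the set
$E^*=\{(x,y):xy^{-1}\in E\}$ (Froelich \cite{F}, Spronk and Turowska
\cite{SpT}).

For Ditkin sets the first principle is known, see Derighetti \cite{D2}. The
other two lead to the following questions, the second of which refers to the
operator Ditkin sets of Shulman and Turowska \cite{ShT}.
\begin{itemize}
\item[(A)] If $E$ is a Ditkin set, is $q^{-1}(E)$ a Ditkin set?
\item[(B)] If $E$ is a Ditkin set, is $E^*$ an operator Ditkin set?
\end{itemize}
To our knowledge both have remained open. Derighetti \cite{D1} obtained a weak
form of (A), in which one may use the translates of $u$ by $\ker q$ as well as
$u$ itself. The other positive statements assume one of the ``strong'' forms of
Ditkin's condition, where a single sequence serves all functions. For (A) see
Parthasarathy and Shravan Kumar \cite{PS} and Eleftherakis \cite{E}; for (B) see
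Ludwig and Turowska \cite[Theorem~5.4]{LT}; for inverse images of strong
operator Ditkin sets see Anoussis, Eleftherakis and Katavolos \cite{AEK}. These
results are not used below.

We answer both questions in the negative. Call a subset of a compact abelian
group completely Ditkin if it satisfies Ditkin's condition for functions with
values in the trace class. We prove that this is necessary and sufficient for
all inverse images of $E$ to be Ditkin sets, and also for $(E\times\T^2)^*$ to
be operator Ditkin (Theorem~\ref{char}). Necessity rests on the failure of
synthesis on an auxiliary circle, which allows one to write a series of products
of functions and functionals as a single product (Proposition~\ref{merge}).
We then construct a Ditkin set in the circle which is not completely Ditkin
(Theorem~\ref{example}). It is built from sets of $2m$ characters tied by one
relation. The effect of the relation on $L_1$-norms is exponentially small in
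$m$ for scalar coefficients, but only polynomially small for matrix
coefficients.

As a result there is a set $E_0\subset\T^2$ such that, for a compact metrizable
group $N$, the cylinder $E_0\times N$ is a Ditkin set exactly when $N$ has an
open abelian subgroup (Corollary~\ref{corA}), and (B) fails in $\T^3$
(Corollary~\ref{corB}). Our counterexamples to (A) have non-abelian kernels.
We do not settle (A) for abelian $G'$; Remark~\ref{abelian} reduces that case
to the projection $G\times\T\to G$.

\section{Completely Ditkin sets}

All groups are compact and metrizable and carry their normalized Haar measures.
From now on $G$ is abelian and written additively, $\T={\mathbb R}/2\pi{\mathbb Z}$
and $e_n(t)=e^{int}$. We write $\tc$ for the trace class on $l_2$ and $\tc_d$
for the $d\times d$ matrices with the trace norm $\|\cdot\|_1$.

For a Banach space $X$ let $A(G;X)=A(G)\hat\otimes X$ be the space of functions
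$$F=\sum_{\gamma\in\hat G}\gamma\otimes\hat F(\gamma),\qquad
\|F\|=\sum_{\gamma\in\hat G}\|\hat F(\gamma)\|_X<\infty.$$
For any compact group $N$ the algebra $A(N)$ consists of the functions
$u(s)=\sum_\pi\tr(B_\pi\pi(s))$ with $\|u\|=\sum_\pi\|B_\pi\|_1<\infty$, where
$\pi$ runs over the irreducible representations (see \cite{Ey}). Hence $A(N)$ is
isometric to a closed subspace of $\tc$, and $A(G\times N)=A(G;A(N))$. By a
theorem of Moore \cite{Mo}, the dimensions of the representations $\pi$ are
bounded if and only if $N$ has an open abelian subgroup.

We recall the operator notions from \cite{ShT}. The elements of
$\Gamma(G)=L_2(G)\hat\otimes L_2(G)$ are functions on $G\times G$, defined up to
marginally null sets, that is, subsets of $(Y\times G)\cup(G\times Y)$ with $Y$
null. A set is pseudo-open if, up to a marginally null set, it is a countable
union of measurable rectangles; open sets are pseudo-open. For a closed set
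$\kappa\subseteq G\times G$, the functions vanishing on $\kappa$ form a closed
subspace $\Phi(\kappa)$ of $\Gamma(G)$. The closure of the set of functions
vanishing on pseudo-open neighbourhoods of $\kappa$ is denoted by
$\Phi_0(\kappa)$. A {\it multiplier} is a function $w$ with
$w\Gamma(G)\subseteq\Gamma(G)$. It acts as a bounded operator, and it belongs to
$\Gamma(G)$ because $1$ does. The set $\kappa$ is {\it operator Ditkin} if every
$K\in\Phi(\kappa)$ is a limit of products $w_nK$, where the $w_n$ are
multipliers vanishing on pseudo-open neighbourhoods of $\kappa$. We need two
known facts.
\begin{itemize}
\item[(O1)] A functional on $\Gamma(G)$ annihilates $\Phi_0(\kappa)$ if and only
if it annihilates every $a\otimes b$ with $a,b\in L_2(G)$ vanishing outside
compact sets $\alpha,\beta$ such that $(\alpha\times\beta)\cap\kappa=\emptyset$.
This is \cite[Theorem~4.3]{ShT} together with the regularity of Haar measure.
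\item[(O2)] If $E\subseteq G$ is a set of spectral synthesis then
$\Phi_0(E^*)=\Phi(E^*)$ (\cite{F,SpT}).
\end{itemize}

\begin{definition}
A closed set $E\subseteq G$ is completely Ditkin if every $F\in A(G;\tc)$
vanishing on $E$ belongs to the closure of $j(E)F$.
\end{definition}

Such a set is a Ditkin set, and hence a set of synthesis.

\begin{theorem}\label{char}
For a closed set $E\subseteq G$ the following are equivalent:

$(i)$ $E$ is completely Ditkin;

$(ii)$ $q^{-1}(E)$ is a Ditkin set for every continuous epimorphism $q:G'\to G$;

$(iii)$ $E\times N\times\T$ is a Ditkin set for some group $N$ without open
abelian subgroups;

$(iv)$ $(E\times\T^2)^*$ is operator Ditkin.
\end{theorem}

Clearly $(ii)$ implies $(iii)$, with $N=SU(2)$. In this section we derive $(ii)$
and $(iv)$ from $(i)$. The two remaining implications are proved in
Section~\ref{cyl}.

\begin{lemma}\label{module}
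Let $E$ be completely Ditkin and let $X$ be a unital contractive Banach
$A(G)$-module which is isometric, as a Banach space, to a subspace of $\tc$.
Put $X_E=\{g\xi:g\in j(E),\ \xi\in X\}$. Then every $\xi\in\overline{X_E}$
belongs to the closure of $j(E)\xi$.
\end{lemma}
\begin{proof}
By the regularity of $A(G)$, the set $X_E$ is a linear subspace and each of its
elements is fixed by some $g\in j(E)$. Define a contraction $\Theta:A(G;X)\to X$
by $\Theta F=\sum_\gamma\gamma\cdot\hat F(\gamma)$. It satisfies
$\Theta(gF)=g\cdot\Theta F$.

Let $\xi=g\xi$ with $g\in j(E)$. Take a neighbourhood $V$ of $0$ with
$(E-V)\cap\supp g=\emptyset$, and a positive definite $d\in A(G)$ supported in
$V$ with $d(0)=1$. The function
$$F(t)=d(t-\cdot)\,\xi=\sum_\gamma\hat d(\gamma)\gamma(t)\,(\bar\gamma\cdot\xi)$$
satisfies $\|F\|\le\|\xi\|$ and $\Theta F=\xi$. It vanishes on $E$, because
$d(t-\cdot)g=0$ for $t\in E$.

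Any $\xi\in\overline{X_E}$ is the sum of an absolutely convergent series in
$X_E$. So again $\xi=\Theta F$ for some $F$ vanishing on $E$. If $g_n\in j(E)$
and $g_nF\to F$, then $g_n\xi\to\xi$.
\end{proof}

\begin{proposition}\label{suff}
Let $E$ be completely Ditkin, let $q:G'\to G$ be a continuous epimorphism and
$E'=q^{-1}(E)$. Then $E'$ is a Ditkin set. If $G'$ is abelian then $(E')^*$ is
operator Ditkin.
\end{proposition}
\begin{proof}
Let $g\in A(G)$ act on $X=A(G')$ as multiplication by $g\circ q$. By
Lemma~\ref{module} it suffices to show that the closed ideal $\overline{X_E}$
contains $I(E')$. We use an averaging device from \cite{SpT}. Let $u\in I(E')$,
$N=\ker q$, and let $\pi$ be a finite-dimensional unitary representation of
$G'$. The entries of
$$U(s)=\int_Nu(sn)\pi(sn)\,dn$$
belong to $A(G')$, are constant on the cosets of $N$ and vanish on $E'$. So they
have the form $g\circ q$ with $g\in I(E)=\overline{j(E)}$, and lie in
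$\overline{X_E}$. Hence so do the entries of
$\pi(s)^{-1}U(s)=\int_Nu(sn)\pi(n)\,dn$. The restrictions to $N$ of matrix
coefficients of $G'$ are dense in $C(N)$. Therefore
$\int_Nu(\cdot\,n)k(n)\,dn\in\overline{X_E}$ for all $k\in C(N)$, and
$u\in\overline{X_E}$.

Now let $G'$ be abelian, and let $g$ act on $X=\Gamma(G')$ as the multiplier
$g(q(x-y))$. For $g\in j(E)$ this multiplier vanishes on an open neighbourhood
of $\kappa=(E')^*$. If a compact rectangle $\alpha\times\beta$ misses $\kappa$,
then some $g\in j(E)$ equals $1$ on $q(\alpha-\beta)$. Thus $X_E$ contains all
the tensors occurring in (O1), and $\Phi_0(\kappa)\subseteq\overline{X_E}$ by
the Hahn--Banach theorem. The first part and (O2) give
$\Phi(\kappa)=\Phi_0(\kappa)$, so Lemma~\ref{module} applies.
\end{proof}

We shall use the definition in the following dual form.

\begin{lemma}\label{dual}
The set $E$ fails to be completely Ditkin if and only if there are
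$F_k\in A(G;\tc_{d_k})$ vanishing on $E$ and $S_k\in A(G;\tc_{d_k})^*$, with
$\sum_k\|F_k\|\|S_k\|<\infty$, such that the functional
\begin{equation}\label{R}
\langle R,g\rangle=\sum_k\langle S_k,gF_k\rangle,\qquad g\in A(G),
\end{equation}
annihilates $j(E)$ and satisfies $\langle R,1\rangle\ne0$.
\end{lemma}
\begin{proof}
Suppose that $F\in A(G;\tc)$ vanishes on $E$ and that a functional $S$
annihilates $j(E)F$ but not $F$. Choose increasing finite rank coordinate
projections $p_k$ with $p_0=0$ and $\|F-p_kFp_k\|<2^{-k}$ for $k\ge1$. Put
$F_k=p_kFp_k-p_{k-1}Fp_{k-1}$, and let $S_k$ be the restriction of $S$ to the
functions with values in $p_k\tc p_k$.

Conversely, rescale so that $\|S_k\|\le1$ and $\sum\|F_k\|<\infty$. Let $F$ be
the block diagonal sum of the $F_k$, and let $S$ apply $S_k$ to the $k$-th
diagonal block and add the results. Then $S$ is bounded and
$\langle S,gF\rangle=\langle R,g\rangle$. So $S$ separates $F$ from $j(E)F$.
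\end{proof}

\section{Non-synthesis on the circle and sums of products}

For $u\in A(G)$ and $v\in A(G)^*$ we write $uv$ for the functional
$g\mapsto\langle v,ug\rangle$. The next lemma combines Malliavin's method
\cite{Ma} with the tensor algebra technique of Varopoulos \cite{V}.

\begin{lemma}\label{system}
There are a constant $C$, functions $u_k\in A(\T)$ and functionals
$v_k,\omega\in A(\T)^*$, $k\ge1$, such that
$$\|u_k\|\le C,\qquad \sum_k|\langle v_k,g\rangle|\le C\|g\|\quad(g\in A(\T)),
\qquad u_kv_l=\delta_{kl}\,\omega,\qquad\langle\omega,1\rangle=1.$$
\end{lemma}
\begin{proof}
On the group $D=\{-1,1\}^{\mathbb N}$, with coordinates $\e_n$, consider
$$a=\sum_{n\ge1}n^{-2}(\e_{2n-1}+\e_{2n})\in A(D).$$
Each Fourier coefficient of $e^{ita}$ is a product which contains, for every
$n$, two factors of modulus $|\cos(t/n^2)|$ or $|\sin(t/n^2)|$. These are at
most $\sqrt3/2$ when $\pi/6\le|t|/n^2\le\pi/3$. Hence the norm of $e^{ita}$ in
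$A(D)^*$ is $O(e^{-c\sqrt{|t|}})$ for some $c>0$, and we can define
$$\omega_0=\int_{\mathbb R}e^{ita}\,dt,\qquad v_0=-i\int_{\mathbb R}te^{ita}\,dt$$
in $A(D)^*$. Integration by parts gives
\begin{equation}\label{av}
a\omega_0=0,\qquad av_0=\omega_0.
\end{equation}
The Fourier coefficients of $\omega_0$ tend to zero, since those of each
$e^{ita}$ do. Moreover $\omega_0$ is the limit in $A(D)^*$ of the positive
functions $\int e^{ita-st^2}dt$ as $s\to0+$, so it is a positive measure. Its
mass is $\int\prod_n\cos^2(t/n^2)\,dt>0$. Dividing $\omega_0$ and $v_0$ by this
number, we make $\omega_0$ a probability measure.

The set $\Delta$ of characters $\gamma$ with $|\langle\omega_0,\gamma\rangle|=1$
is finite, and $|\langle\omega_0,\gamma\rangle|\le c_0<1$ outside $\Delta$. The
measure $\omega_0$ is carried by the open and closed set
$Y=\{x:\gamma(x)=\langle\omega_0,\gamma\rangle\text{ for all }\gamma\in\Delta\}$.
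Replace $v_0$ by $1_Yv_0-\langle v_0,1_Y\rangle\omega_0$. Then (\ref{av}) still
holds, and $\langle v_0,\gamma\rangle=0$ for $\gamma\in\Delta$.

On $H=D^{\mathbb N}$ put $a_k(x)=a(x_k)$. For a character $\gamma=(\gamma_l)$ of
$H$ set
$$\langle\omega',\gamma\rangle=\prod_l\langle\omega_0,\gamma_l\rangle,\qquad
\langle v_k',\gamma\rangle=\langle v_0,\gamma_k\rangle
\prod_{l\ne k}\langle\omega_0,\gamma_l\rangle.$$
By (\ref{av}), $a_kv_l'=\delta_{kl}\omega'$. If exactly $n$ of the $\gamma_l$
lie outside $\Delta$, then
$\sum_k|\langle v'_k,\gamma\rangle|\le\|v_0\|nc_0^{n-1}$, which is bounded in
$n$. This proves the assertion with $H$ in place of $\T$.

By \cite{V}, if $K_1,K_2\subset\T$ are disjoint Cantor sets whose union is a
Kronecker set, then $g\mapsto g(x+y)$ maps $A(\T)$ boundedly onto
$C(K_1)\hat\otimes C(K_2)$. Such sets exist (\cite[5.2.2]{Ru}). Identifying both
with $H$, we get a bounded unital epimorphism
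$\theta:A(\T)\to C(H)\hat\otimes C(H)$. Write $H$ additively. The formulas
$$(Mf)(x,y)=f(x+y),\qquad (PF)(z)=\int_HF(z-y,y)\,dy$$
define contractions from $A(H)$ to $C(H)\hat\otimes C(H)$ and back, with
$P(Mf\cdot F)=f\,PF$. By the open mapping theorem there is a bounded sequence
$u_k$ with $\theta u_k=Ma_k$. The map $Q=P\theta$ satisfies $Q1=1$ and
$Q(u_kg)=a_kQg$. It remains to put $v_k=v'_k\circ Q$ and $\omega=\omega'\circ Q$.
\end{proof}

We keep the notation $\omega$. An operator on $X$ acts pointwise on $A(\T;X)$.

\begin{proposition}\label{merge}
Let $\tau$ be a strongly continuous isometric representation of a compact group
${\mathcal G}$ on a Banach space $X$, and let $X_0$ be a closed invariant
subspace. Let $f_k\in X_0$ and $S_k\in X^*$ satisfy
$\sum\|f_k\|\|S_k\|<\infty$. Then there are $F\in A(\T;X_0)$ and
$S\in A(\T;X)^*$ such that
\begin{equation}\label{single}
\langle S,e_nLF\rangle=\langle\omega,e_n\rangle\sum_k\int_{\mathcal G}
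\langle S_k,\tau_sL\tau_s^{-1}f_k\rangle\,ds
\end{equation}
for all $n\in{\mathbb Z}$ and all bounded operators $L$ on $X$.
\end{proposition}
\begin{proof}
In the space $L_1({\mathcal G};X_0)=L_1({\mathcal G})\hat\otimes X_0$ write
$$\tau_s^{-1}f_k=\sum_i\psi_{ki}(s)f_{ki},\qquad
\sum_i\|\psi_{ki}\|_{L_1}\|f_{ki}\|\le2\|f_k\|.$$
Define $T_{ki}\in X^*$ by
$\langle T_{ki},\xi\rangle=\int\psi_{ki}(s)\langle S_k,\tau_s\xi\rangle\,ds$.
The sum over $k$ in (\ref{single}) equals
$\sum_{k,i}\langle T_{ki},Lf_{ki}\rangle$, and
$\sum_{k,i}\|T_{ki}\|\|f_{ki}\|<\infty$. After relabelling and rescaling it
becomes $\sum_l\langle T_l,L\xi_l\rangle$, with $\|T_l\|\le1$, $\xi_l\in X_0$
and $\sum\|\xi_l\|<\infty$. Put
$$F=\sum_lu_l\otimes\xi_l,\qquad
\langle S,g\otimes\xi\rangle=\sum_l\langle v_l,g\rangle\langle T_l,\xi\rangle.$$
By Lemma~\ref{system} the first series converges, $S$ extends to a bounded
functional on $A(\T)\hat\otimes X$, and
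$$\langle S,e_nLF\rangle=\sum_{l,l'}\langle u_{l'}v_l,e_n\rangle
\langle T_l,L\xi_{l'}\rangle=\langle\omega,e_n\rangle\sum_l\langle T_l,L\xi_l\rangle.
$$
\end{proof}

\section{Cylinders and operator Ditkin sets}\label{cyl}

In this section we finish the proof of Theorem~\ref{char}. Suppose that $E$ is
not completely Ditkin, and take $F_k$, $S_k$, $R$ from Lemma~\ref{dual}. We show
that $(iii)$ and $(iv)$ fail.

\begin{proof}[Proof of $(iii)\Rightarrow(i)$]
Let $N$ have no open abelian subgroup, and put $X=A(G\times N)$,
$X_0=I(E\times N)$. Choose an irreducible representation $\pi_k$ of $N$ of
dimension at least $d_k$. Bordering matrices with zeros, we obtain an isometric
embedding of $A(G)$-modules $A(G;\tc_{d_k})\to X$, which sends $F'$ to
$\tr(F'(x)\pi_k(s))$. Let $f_k\in X_0$ be the image of $F_k$, and extend $S_k$
to $X$ with the same norm.

Apply Proposition~\ref{merge} to the action of $N$ on $X$ by translations. We
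get $F\in I(E\times N\times\T)$ and a functional $S$ on
$A(G\times N\times\T)=A(\T;X)$. For $g=\sum_ne_n\otimes g_n$ in this algebra put
$g_n^\circ(x)=\int_Ng_n(x,s)\,ds$. Taking for $L$ the multiplication by $g_n$,
we find from (\ref{single}) and (\ref{R}) that
$$\langle S,gF\rangle=\sum_n\langle\omega,e_n\rangle\langle R,g_n^\circ\rangle.$$
If $g$ vanishes near $E\times N\times\T$, then by compactness all $g_n^\circ$
belong to $j(E)$, so $\langle S,gF\rangle=0$. On the other hand
$\langle S,F\rangle=\langle R,1\rangle\ne0$. Thus $E\times N\times\T$ is not a
Ditkin set.
\end{proof}

\begin{proof}[Proof of $(iv)\Rightarrow(i)$]
Put $G_1=G\times\T$, $G_2=G_1\times\T$, $\kappa=(E\times\T^2)^*$,
$X=\Gamma(G_1)$ and $X_0=\Phi((E\times\T)^*)$. To $F'\in A(G;\tc_{d_k})$ assign
the kernel
$$((x,s),(y,s'))\mapsto\sum_{i,j}F'(x-y)_{ij}\,e_i(s)e_j(s').$$
The corresponding trace class operator is block diagonal, with blocks
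$\hat F'(\gamma)$, so this is an isometry into $X$. It turns multiplication by
$g$ into multiplication by $g(x-y)$. Let $f_k\in X_0$ be the image of $F_k$, and
extend $S_k$ to $X$ with the same norm.

The group ${\mathcal G}=G\times\T\times\T$ acts on $X$, translating $x$ and $y$
simultaneously and $s$, $s'$ independently. This action preserves $X_0$. The
average of a trigonometric polynomial $w\in X$ over ${\mathcal G}$ is
$(Pw)(x-y)$, where now
$$(PK)(z)=\int K((x+z,s),(x,s'))\,dx\,ds\,ds'.$$
For $K\in\Gamma(G_2)$ put
$$(\Pi K)(t)(\xi,\eta)=\int_\T K((\xi,t'+t),(\eta,t'))\,dt',\qquad
\Pi K=\sum_ne_n\otimes K_n.$$
The maps $P:X\to A(G)$ and $\Pi:\Gamma(G_2)\to A(\T;X)$ are contractions, as one
sees on elementary tensors from the Parseval identity and the Cauchy--Schwarz
inequality.

Take $F$ and $S$ from Proposition~\ref{merge}. The kernel
$\tilde F((\xi,t),(\eta,t'))=F(t-t')(\xi,\eta)$ belongs to $\Phi(\kappa)$.
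Define a bounded functional on $\Gamma(G_2)$ by
$$\Lambda(K)=\sum_n\langle\omega,e_n\rangle\langle R,PK_n\rangle.$$
If $w$ is a trigonometric polynomial on $G_2\times G_2$, then
$\Pi(w\tilde F)=\sum_ne_nw_nF$. So (\ref{single}) and (\ref{R}) give
\begin{equation}\label{Lam}
\langle S,\Pi(w\tilde F)\rangle=\Lambda(w).
\end{equation}

This identity extends to every multiplier $w$. Indeed, the translations
$\tau_\lambda$, $\lambda\in G_2\times G_2$, act on $\Gamma(G_2)$ isometrically
and strongly continuously. Hence
$(\tau_\lambda w)K=\tau_\lambda(w\,\tau_\lambda^{-1}K)$ is norm continuous in
$\lambda$ for each $K$. Convolving $w$ with an approximate identity of
non-negative trigonometric polynomials, we get trigonometric polynomials
$w^{(\nu)}$ with $w^{(\nu)}K\to wK$ for all $K$. It suffices to take
$K=\tilde F$ and $K=1$.

Let $K=a\otimes b$ vanish outside a compact rectangle $\alpha\times\beta$ which
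misses $\kappa$. Each $PK_n$ is supported in the projection of $\alpha-\beta$ to
$G$, a compact set disjoint from $E$. Therefore $\Lambda(K)=0$, and by (O1)
$\Lambda$ annihilates $\Phi_0(\kappa)$. Thus the left hand side of (\ref{Lam})
is zero whenever $w$ vanishes on a pseudo-open neighbourhood of $\kappa$. For
$w=1$ it equals $\langle R,1\rangle\ne0$. Hence $\kappa$ is not operator Ditkin.
\end{proof}

\begin{remark}\label{abelian}\rm
Lemma~\ref{module} and its proof remain valid with $l_1$ in place of $\tc$, and
$A(G')$ is an $l_1$-space when $G'$ is abelian. Also, a failure of Ditkin's
condition for $l_1$-valued functions gives (\ref{R}) with all $d_k=1$, and then
the proof of $(iii)\Rightarrow(i)$ works with trivial $N$. So all inverse images
of $E$ in {\it abelian} groups are Ditkin sets if and only if $E\times\T$ is a
Ditkin set. We do not know whether this holds for every Ditkin set $E$.
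\end{remark}

\section{Cycles (scalar and matrix coefficients)}

Fix $m\ge2$ and real numbers $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$
which, together with $2\pi$, are linearly independent over ${\mathbb Q}$. Put
$x_{ij}=\alpha_i-\beta_j$ and
$$K=\{x_{ii}:1\le i\le m\}\cup\{x_{i,i+1}:1\le i<m\},\qquad y=x_{m1},\qquad
Z=K\cup\{y\}.$$
We call $Z$ a {\it cycle of length} $2m$: if $x_{ij}$ is regarded as an edge
joining row $i$ to column $j$, then $K$ is a path and $y$ closes it up. Let
$a_i,b_j$ be independent random variables, uniformly distributed on the unit
circle, and put $\chi(x_{ij})=a_i\bar b_j$.

With scalar coefficients, deleting $y$ is very nearly a contraction.

\begin{lemma}\label{scalar}
For all complex numbers $c_x$,
$${\mathbb E}\Big|\sum_{x\in K}c_x\chi(x)\Big|\le(1+2^{2-m})\,
{\mathbb E}\Big|\sum_{x\in Z}c_x\chi(x)\Big|.$$
\end{lemma}
\begin{proof}
Number the variables $\chi(x)$ along the cycle as $z_1,\dots,z_{2m}$, with
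$z_{2m}=\chi(y)$, and number the coefficients accordingly. The expectation of
$\prod z_l^{n_l}$ is $1$ if $n_l=(-1)^ln$ for some integer $n$, and $0$
otherwise. In particular $z_1,\dots,z_{2m-1}$ are independent. Let
$z'_1,\dots,z'_{2m}$ be independent and uniformly distributed on the circle,
and put
$$Y=\sum c_lz_l,\qquad Y'=\sum c_lz'_l,\qquad c=\max|c_l|.$$
Integrating out $z'_{2m}$ shows that the left hand side of the required
inequality is at most ${\mathbb E}|Y'|$. Also $c\le{\mathbb E}|Y|$, because the
$z_l$ are distinct characters. So it suffices to prove that
${\mathbb E}|Y'|-{\mathbb E}|Y|\le2^{2-m}c$.

The law of $Y$ is invariant under rotations, whence
$${\mathbb E}|Y|=\frac\pi2\,{\mathbb E}|\operatorname{Re}Y|
=\int_0^\infty\big(1-{\mathbb E}e^{it\operatorname{Re}Y}\big)\frac{dt}{t^2},$$
and the same holds for $Y'$. Fix $t$ and consider
$\psi_l(z)=e^{it\operatorname{Re}(c_lz)}$. Its Fourier coefficients satisfy
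$|\hat\psi_l(n)|=|\hat\psi_l(-n)|$ and $\sum_n|\hat\psi_l(n)|^2=1$. Since
$|\psi_l-1|\le tc$, we have
$$|\hat\psi_l(n)|\le2^{-1/2}\quad(n\ne0),\qquad
\sum_{n\ne0}|\hat\psi_l(n)|^2\le\min(1,t^2c^2).$$
Using the Cauchy--Schwarz inequality for two factors and the first bound for
the other $2m-2$, we get
$$\big|{\mathbb E}e^{it\operatorname{Re}Y}-{\mathbb E}e^{it\operatorname{Re}Y'}\big|
=\Big|\sum_{n\ne0}\prod_{l=1}^{2m}\hat\psi_l((-1)^ln)\Big|
\le2^{1-m}\min(1,t^2c^2).$$
The integral of the last expression against $dt/t^2$ is $2^{2-m}c$.
\end{proof}

With matrix coefficients, adding $y$ can lower the norm by a much larger amount.

\begin{lemma}\label{matrix}
There are a real $m\times m$ matrix $M$ with $M_{ij}=0$ for $x_{ij}\notin Z$, a
real orthogonal matrix $W$, a probability measure $\rho$ on $K$ and a number
$b$ with $\frac1{8m^4}\le b\le1$, such that
$$\|M\|_1\le1-\frac b2,\qquad
\sum_{i,j}M_{ij}W_{ij}\,\delta_{x_{ij}}=\rho-b\,\delta_y.$$
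\end{lemma}
\begin{proof}
Let $B_{ij}=1$ for $x_{ij}\in K$ and $B_{ij}=0$ otherwise. Then $\det B=1$ and
$m\le\|B\|_1\le2m$. The entries of $B^{-1}$ are $0$ and $\pm1$, so
$\|B^{-1}\|\le\|B^{-1}\|_2\le m$, where $\|\cdot\|_2$ is the Hilbert--Schmidt
norm. Let $B=W|B|$ be the polar decomposition, and put
$$\rho=\|B\|_1^{-1}\sum_{i,j}B_{ij}W_{ij}\,\delta_{x_{ij}}.$$
This real measure has total mass $1$. Since $K$ is a path, any change of signs
of the entries of $B$ is obtained by multiplying $B$ on both sides by diagonal
orthogonal matrices. Hence $\sum|B_{ij}W_{ij}|\le\|B\|_1$, and $\rho$ is a
probability measure.

We estimate $w=W_{m1}$. The last row of $B$ is $(0,\dots,0,1)$, and $B^*B$ is
tridiagonal with off-diagonal entries $1$. By Cramer's rule,
$$w=\big((B^*B)^{-1/2}\big)_{m1}
=\frac2\pi\int_0^\infty\big((B^*B+s^2)^{-1}\big)_{m1}\,ds
=\frac2\pi\int_0^\infty\frac{(-1)^{m+1}\,ds}{\det(B^*B+s^2)}.$$
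Here $\det(B^*B+s^2)=\det(1+s^2(B^*B)^{-1})\le\exp(s^2\|B^{-1}\|_2^2)\le
e^{s^2m^2}$. Therefore $|w|\ge1/(m\sqrt\pi)\ge1/(2m)$.

For real $t$ let $B_t$ be $B$ with the $(m,1)$ entry replaced by $t$. Then
\begin{align*}
\|B_t\|_1&\le\tfrac12\big(\|B_t|B|^{-1/2}\|_2^2+\||B|^{1/2}\|_2^2\big)\\
&=\|B\|_1+tw+\tfrac12t^2(|B|^{-1})_{11}\le\|B\|_1+tw+\tfrac12mt^2.
\end{align*}
Take $t=-w/m$, $M=B_t/\|B\|_1$ and $b=w^2/(m\|B\|_1)$. All the assertions follow.
\end{proof}

\begin{remark}\rm
The trace norm of a matrix supported on a cycle depends on the phases of its
entries only through their alternating product. This is familiar from the study
of magnetic fluxes on graphs, see Lieb and Loss \cite{LL}.
\end{remark}

For $0<r\le1$ let $\varphi_r$ be the function on $\T$ which equals $1$ on
$[-r/4,r/4]$, vanishes outside $(-r/2,r/2)$ and is linear in between. It is
classical that
\begin{equation}\label{trap}
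\|\varphi_r\|\le3,\qquad \lim_{r\to0}\|\varphi_rf\|=0\quad
\text{if } f\in A(\T),\ f(0)=0.
\end{equation}
The following standard consequence of equidistribution carries
Lemma~\ref{scalar} over to functions supported near $Z$.

\begin{lemma}\label{local}
For each $\eta>0$ there is $r>0$ such that, whenever $f_x\in A(\T)$, $x\in Z$,
are supported in $[-r,r]$,
$$(1+\eta)^{-1}\,{\mathbb E}\Big\|\sum_{x\in Z}\chi(x)f_x\Big\|\le
\Big\|\sum_{x\in Z}f_x(\cdot-x)\Big\|\le
(1+\eta)\,{\mathbb E}\Big\|\sum_{x\in Z}\chi(x)f_x\Big\|.$$
\end{lemma}
\begin{proof}
Let $\e>0$. By the Kronecker--Weyl theorem the averages
$\ell^{-1}\sum_{s=1}^\ell|\sum_xc_xe^{-i(k+s)x}|$ tend to
${\mathbb E}|\sum_xc_x\chi(x)|$, uniformly in $k\in{\mathbb Z}$ and in bounded
sets of coefficients. The limit is a norm on ${\mathbb C}^Z$, so we can fix
$\ell$ for which the relative error is always at most $\e$. Now
$$\Big\|\sum_xf_x(\cdot-x)\Big\|=\sum_{k\in{\mathbb Z}}\frac1\ell\sum_{s=1}^\ell
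\Big|\sum_xe^{-i(k+s)x}\hat f_x(k+s)\Big|.$$
If $\hat f_x(k+s)$ is replaced by $\hat f_x(k)$, the right hand side becomes
${\mathcal N}={\mathbb E}\|\sum_x\chi(x)f_x\|$, up to the relative error $\e$.
The replacement changes it by at most
$$\max_{1\le s\le\ell}\sum_x\|(e_{-s}-1)f_x\|\le
2m\,{\mathcal N}\max_{1\le s\le\ell}\|(e_{-s}-1)\varphi_{4r}\|,$$
because $f_x=\varphi_{4r}f_x$ and $\|f_x\|\le{\mathcal N}$. By (\ref{trap}) this
is at most $\e{\mathcal N}$ for small $r$.
\end{proof}

\section{A Ditkin set which is not completely Ditkin}

Put $m_n=\lceil2\log_2(n+1)\rceil$ for $n\ge1$, so that
\begin{equation}\label{sums}
\sum_n2^{-m_n}<\infty,\qquad\sum_nm_n^{-4}=\infty.
\end{equation}
Starting with $r_0=1$, choose inductively a cycle
$Z_n=K_n\cup\{y_n\}\subset(-r_{n-1}/8,r_{n-1}/8)$ of length $2m_n$, and then
$r_n>0$ so small that
\begin{itemize}
\item[(a)] $Z_n+[-2r_n,2r_n]\subseteq[-r_{n-1}/4,r_{n-1}/4]$;
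\item[(b)] the intervals $x+[-2r_n,2r_n]$, $x\in Z_n$, are disjoint;
\item[(c)] Lemma~\ref{local} holds for $Z_n$ with $\eta=2^{-n}$ and $r=2r_n$.
\end{itemize}
By (a) and (b), for each $n$ the intervals $z_1+\dots+z_n+[-2r_n,2r_n]$,
$z_l\in Z_l$, are disjoint. Put $P_0=\{0\}$, $P_n=K_1+\dots+K_n$, and
$$U_n=\bigcup_{l=1}^n\big(P_{l-1}+y_l+(-r_l,r_l)\big),\qquad
U=\bigcup_nU_n,\qquad E=\T\setminus U.$$
The set $E$ is closed, and
\begin{equation}\label{geom}
U\setminus U_n\subseteq P_n+[-r_n/4,r_n/4],\qquad
U_n\cap\big(P_n+[-2r_n,2r_n]\big)=\emptyset.
\end{equation}

\begin{proposition}\label{isditkin}
If $H$ has an open abelian subgroup then $E\times H$ is a Ditkin set in
$\T\times H$. In particular $E$ is a Ditkin set.
\end{proposition}
\begin{proof}
Let $h_n=\sum_{p\in P_n}\varphi_{r_n}(\cdot-p)$. We first show that, with $C$
independent of $n$,
\begin{equation}\label{cut}
\|h_nf\|\le C\|f-f(\cdot+r_n)\|,\qquad f\in I(E).
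\end{equation}
Fix $n$. Put $\Sigma_n=[-2r_n,2r_n]$ and $g_n=\varphi_{r_n}$, and for
$l=n,\dots,1$ define
$$\Sigma_{l-1}=(K_l+\Sigma_l)\cup(y_l+[-2r_l,2r_l]),\qquad
g_{l-1}=\sum_{x\in K_l}g_l(\cdot-x).$$
Both $\Sigma_l$ and $\supp g_l$ lie in $[-2r_l,2r_l]$, and $g_0=h_n$. Let $C_l$
be the norm of multiplication by $g_l$ on the functions in $A(\T)$ supported in
$\Sigma_l$. Then $C_n\le3$.

A function $f$ supported in $\Sigma_{l-1}$ has the form
$\sum_{x\in Z_l}f_x(\cdot-x)$, where each $f_x\in A(\T)$ is supported in
$[-2r_l,2r_l]$, and in $\Sigma_l$ if $x\in K_l$. By (b),
$g_{l-1}f=\sum_{x\in K_l}(g_lf_x)(\cdot-x)$. Using (c), and
Lemma~\ref{scalar} for each Fourier coefficient, we obtain
\begin{align*}
\|g_{l-1}f\|&\le(1+2^{-l})\,{\mathbb E}\Big\|g_l\sum_{x\in K_l}\chi(x)f_x\Big\|
\le(1+2^{-l})\,C_l\,{\mathbb E}\Big\|\sum_{x\in K_l}\chi(x)f_x\Big\|\\
&\le(1+2^{-l})^2(1+2^{2-m_l})\,C_l\,\|f\|.
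\end{align*}
By (\ref{sums}), $C_0$ is bounded by a constant $C$ independent of $n$.

If $f\in I(E)$ then, by (\ref{geom}), both $f$ and $f(\cdot+r_n)$ are supported
in $\Sigma_0$. Moreover $f$ vanishes on $P_n+[r_n/2,3r_n/2]$, so
$h_nf(\cdot+r_n)=0$. Hence $h_nf=h_n(f-f(\cdot+r_n))$, which proves (\ref{cut}).

Thus the operators $f\mapsto(1-h_n)f=1_{U_n}f$ are uniformly bounded on $I(E)$
and converge strongly to the identity. For fixed $n$, let $k_r$ be the sum of
the functions $\varphi_r(\cdot-z)$ over the finitely many endpoints $z$ of the
intervals of $U_n$. For small $r$ the function $g_{n,r}=(1-k_r)1_{U_n}$ is
continuous, piecewise linear and compactly supported in $U_n$, so it belongs to
$j(E)$. By (\ref{trap}) the operators
$$f\mapsto g_{n,r}f=(1-k_r)(1-h_n)f$$
are bounded on $I(E)$ uniformly in $r$, and converge strongly to multiplication
by $1-h_n$ as $r\to0$.

By dominated convergence, $\lim_{n\to\infty}\lim_{r\to0}g_{n,r}F=F$ for every
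$F$ in the $l_1$-sum of countably many copies of $I(E)$. If $H$ has an open
abelian subgroup, then $A(H)$ is isomorphic to a subspace of $l_1$ by Moore's
theorem. So $I(E\times H)$ embeds isomorphically in that sum as an
$A(\T)$-module, and $E\times H$ is a Ditkin set.
\end{proof}

\begin{theorem}\label{example}
The set $E\subset\T$ is a Ditkin set, but it is not completely Ditkin.
\end{theorem}
\begin{proof}
Only the second assertion remains to be proved. Let $M_l$, $W_l$, $\rho_l$,
$b_l$ be given by Lemma~\ref{matrix} for the cycle $Z_l$, and let $x^{(l)}_{ij}$
be the numbers $x_{ij}$ attached to this cycle. Put
$$\sigma_l=\rho_l-b_l\delta_{y_l},\qquad
\lambda_n=\prod_{l\le n}(1-b_l/2),\qquad R_n=\rho_{n+1}*\rho_{n+2}*\cdots.$$
By (\ref{sums}), $\lambda_n\to0$. By (a), $R_n$ is a probability measure on
$[-r_n/4,r_n/4]$. The measure $R_0$ is carried by each of the sets
$P_n+[-r_n/4,r_n/4]$, and hence by $E$, in view of (\ref{geom}). So $R_0$
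annihilates $j(E)$ and $\langle R_0,1\rangle=1$. We represent it in the form
(\ref{R}).

Fix $n\ge1$, and let ${\bf M}=M_1\otimes\dots\otimes M_{n-1}$ and
${\bf W}=W_1\otimes\dots\otimes W_{n-1}$; both equal $1$ if $n=1$. Their rows
and columns are labelled by multi-indices $I=(i_l)$ and $J=(j_l)$. Put
$x_{IJ}=\sum_{l<n}x^{(l)}_{i_lj_l}$. This is a function of $I$ minus a function
of $J$. Hence multiplying the entries of a matrix by $e^{ikx_{IJ}}$ changes
neither its trace norm nor its operator norm. Define a matrix function $F_n$,
and a functional $S_n$ on matrix functions of the same size, by
\begin{gather*}
F_n(x)_{IJ}={\bf M}_{IJ}\,\varphi_{r_n}(x-x_{IJ}-y_n),\\
\langle S_n,F\rangle=b_n\sum_{I,J}{\bf W}_{IJ}\int F(x_{IJ}+y_n+t)_{IJ}\,dR_n(t).
\end{gather*}
The observation just made, applied to each Fourier coefficient, gives
$\|F_n\|\le3\lambda_{n-1}$ and $\|S_n\|\le b_n$. Consequently
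$$\sum_n\|F_n\|\|S_n\|\le3\sum_nb_n\lambda_{n-1}
=6\sum_n(\lambda_{n-1}-\lambda_n)=6.$$

Next we check that $F_n$ vanishes on $E$. If ${\bf M}_{IJ}\ne0$, then
$x_{IJ}=z_1+\dots+z_{n-1}$ with $z_l\in Z_l$. If all $z_l\in K_l$, the $(I,J)$
entry of $F_n$ is supported in $P_{n-1}+y_n+(-r_n,r_n)$. Otherwise let $l$ be
the first index with $z_l=y_l$; by (a) the entry is supported in
$P_{l-1}+y_l+[-r_l/4,r_l/4]$. Both sets lie in $U$.

Put $Q_n=\sigma_1*\dots*\sigma_n*R_n$, so that $Q_0=R_0$. Since
$\varphi_{r_n}=1$ on the support of $R_n$, Lemma~\ref{matrix} gives, for
$g\in A(\T)$,
$$\langle S_n,gF_n\rangle
=b_n\int g\,d(\sigma_1*\dots*\sigma_{n-1}*\delta_{y_n}*R_n)
=\int g\,d(Q_{n-1}-Q_n).$$
Furthermore $|\int e_k\,d\sigma_l|\le\|M_l\|_1\|W_l\|\le1-b_l/2$ for all $k$.
Hence $|\int g\,dQ_n|\le\lambda_n\|g\|\to0$, and
$$\sum_n\langle S_n,gF_n\rangle=\int g\,dR_0.$$
By Lemma~\ref{dual}, $E$ is not completely Ditkin.
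\end{proof}

We can now answer questions (A) and (B).

\begin{corollary}\label{corA}
The set $E_0=E\times\T$ is a Ditkin set in $\T^2$. For a compact metrizable
group $N$, its inverse image under the projection $\T^2\times N\to\T^2$ is a
Ditkin set if and only if $N$ has an open abelian subgroup. In particular the
inverse projection theorem for Ditkin sets fails for $\T^2\times SU(2)\to\T^2$.
\end{corollary}
\begin{proof}
If $N$ has an open abelian subgroup, apply Proposition~\ref{isditkin} with
$H=\T\times N$; this includes the trivial group $N$. Otherwise apply
Theorems~\ref{char} and \ref{example}.
\end{proof}

\begin{corollary}\label{corB}
The set $E\times\T^2$ is a Ditkin set in $\T^3$, but $(E\times\T^2)^*$ is not
operator Ditkin with respect to Haar measure.
\end{corollary}
\begin{proof}
Use Proposition~\ref{isditkin} with $H=\T^2$, and Theorems~\ref{char} and
\ref{example}.
\end{proof}

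\end{document}
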